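\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\normalfont(\roman*),ref=\roman*,leftmargin=2pc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\verts}{verts}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
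\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Laurent Inversion in Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Coates, Kasprzyk and Prince showed that a scaffolding $S$ of a Fano polytope $P$ embeds the toric variety $X_P$ in a larger toric variety $Y_S$. We determine, in every dimension, the one-parameter $\QQ$-Gorenstein deformations of $X_P$ to which this embedding extends. A deformation with a decomposition of its anticanonical boundary has a canonical set of struts, and the criterion is that these should fit inside the struts of $S$. When $Y_S$ is smooth along $X_P$ the criterion always holds, so that Laurent inversion finds every smoothing of $X_P$. We also determine exactly which singular shapes always give embeddings, and which of these embeddings are complete intersections.
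\end{abstract}
\maketitle

\section{Introduction}

The programme to classify Fano varieties via Mirror Symmetry~\cite{CCGGK} starts from a Fano polytope $P$, the Newton polytope of a candidate mirror, and seeks to deform the singular toric variety $X_P$. Laurent inversion, introduced by Coates--Kasprzyk--Prince~\cite{CKP}, makes this concrete. One writes $P$ as the convex hull of \emph{struts}, which are polytopes of nef divisors on an auxiliary toric variety $Z$ called the \emph{shape}. Their main theorem~\cite[Theorem~5.5]{CKP} asserts that such a \emph{scaffolding} $S$ embeds $X_P$ in a toric variety $Y_S$, and one then tries to move $X_P$ inside $Y_S$. The method has produced models of many Fano manifolds and $\QQ$-Fano threefolds~\cite{P2,Heu,CHK}. The theorem itself concerns only the central fibre, and leaves two questions:
\begin{enumerate}[label=(\Alph*),ref=\Alph*]
\item for which shapes does the embedding exist, and what are its equations?\label{qA}
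\item which deformations of $X_P$ take place inside $Y_S$?\label{qB}
\end{enumerate}

On Question~\ref{qA}, Prince has given a proof of the embedding theorem for smooth shapes~\cite[\S3]{P1}. Equations have been written down for towers of projective bundles~\cite{DH},~\cite[\S12]{CKP}, and for a Pfaffian shape~\cite[\S9]{CKP}. On Question~\ref{qB} the closest result is again due to Prince~\cite[Theorems~1.1 and~1.2]{P1}. He shows that $Y_S$ is smooth along $X_P$ precisely for \emph{full} scaffoldings of \emph{cracked} polytopes, and he gives a sufficient condition for an embedded smoothing when, in addition, $Z$ is a product of projective spaces. Ilten~\cite{Ilten} and Petracci~\cite{Pet} construct particular deformations of $X_P$ from mutations and Minkowski decompositions. These results produce deformations; they do not say whether a given one can be found in $Y_S$.

Our main result answers Question~\ref{qB} for one-parameter $\QQ$-Gorenstein deformations $\cX$ of $X_P$. Suppose that the toric boundary deforms to an anticanonical divisor $\sum_s\cB_s$ on $\cX$. We show in~\S\ref{sec:families} that each summand determines a lattice polytope $P(\cB_s)\subset P$, and that the sections of $\sum_sh_s\cB_s$ restrict to exactly the span of the characters $m$ such that
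\[
\langle m,P(\cB_s)\rangle\geq-h_s\qquad\text{for all }s.
\]
This holds for all integers $h_s$, with no condition on $P$ and no positivity or $\QQ$-Cartier condition on the $\cB_s$ (Theorem~\ref{thm:struts}). The polytopes $P(\cB_s)$ are the struts of a scaffolding, whose ambient space contains the whole family. Furthermore, under the usual convention that the struts of $S$ partition the vertices of $P$, \emph{the embedding of $X_P$ in $Y_S$ extends to $\cX$ if and only if the $\cB_s$ can be chosen so that each $P(\cB_s)$ lies in the corresponding strut of $S$} (Theorem~\ref{thm:main}). The original embedding theorem is the case of the trivial deformation.

In~\S\ref{sec:cracked} we deduce that if $Y_S$ is smooth along $X_P$ then every deformation of $X_P$ over a reduced base is embedded. Thus, for a full scaffolding of any shape, $X_P$ is smoothable if and only if it is smoothable inside $Y_S$. For towers of projective bundles, and for shapes of Picard rank three, all smoothings are then complete intersections or Pfaffians and lie in a single family. Question~\ref{qA} is treated first, in~\S\S\ref{sec:shapes}--\ref{sec:equations}. The arXiv version of~\cite{CKP} allows singular shapes, and in that generality the embedding theorem is false; we find the exact condition on $Z$. We also show that towers of projective bundles account for all complete intersections.

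The proof of Theorem~\ref{thm:struts} follows the strategy of de~Fernex--Hacon~\cite{dFH}, who run a minimal model program in a family to show that the Cox ring of a $\QQ$-factorial terminal Fano variety deforms flatly. In our setting flatness fails, because new divisors appear on the central fibre. The new point is that these divisors are toric, and that they are what is needed to complete a scaffolding. We do not treat non-reduced bases, and we do not decide which $X_P$ are abstractly smoothable.

\section{Scaffoldings and Their Co-ordinate Rings}\label{sec:setup}

We work over $\CC$. Fix a lattice $N=\bar N\oplus N_U$ with dual $M=\bar M\oplus M_U$, and write $\xi^m$ for the character of the torus $T_N$ given by $m\in M$. Let $P\subset N_\QQ$ be a Fano polytope: its vertices are primitive and the origin lies in its interior. Let $P^*$ be its polar and $X_P$ the toric variety of its spanning fan. The toric boundary is $\partial X_P=\sum B_v$, where $v$ runs over $\verts(P)$.

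\begin{dfn}[{cf.~\cite[Definition~3.1]{CKP}}]
A \emph{shape} is a projective toric variety $Z$ whose fan $\Sigma_Z$ lies in $\bar M_\QQ$, and whose primitive ray generators $\rho_1,\ldots,\rho_z$ generate $\bar M$. Write $\Delta_i$ for its toric divisors and set $c=z-\dim Z$. A \emph{scaffolding} of $P$ is a finite family $S$ of pairs $s=(D_s,\chi_s)$, where $D_s=\sum_id_{s,i}\Delta_i$ is a nef $\QQ$-Cartier Weil divisor and $\chi_s\in N_U$, such that $P$ is the convex hull of the \emph{struts} $P_s:=P_{D_s}+\chi_s$. We call $S$ \emph{proper} if $\sum_sD_s$ is big, and \emph{separated} if the sets $V_s:=\verts(P)\cap P_s$ are non-empty and disjoint.
\end{dfn}

Separatedness combines the conventions of~\cite[Remark~A.2]{CKP} and~\cite[Definition~3.1]{P1}. We do not need the normalisation in~\cite[Remark~3.3]{CKP}.

\begin{rem}\label{rem:any}
Any finite family of lattice polytopes with convex hull $P$ is the family of struts of a proper scaffolding with smooth shape. Take $\bar N$ to be the saturated sublattice parallel to their Minkowski sum, and $\Sigma_Z$ to be a smooth projective refinement of the normal fan of that sum.
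\end{rem}

Let $\tN=\ZZ^z\oplus N_U$, let $e_1,\ldots,e_z$ be the standard basis of $\ZZ^z$, and set $r_s=(-D_s,\chi_s)\in\tN$. As in~\cite[Definition~A.1]{CKP}, the ambient space $Y_S$ is the toric variety of the polyhedron
\[
Q_S=\big\{(a,u)\in\QQ^z\oplus(M_U)_\QQ\ \big|\ a\geq0\text{ and }\langle(a,u),r_s\rangle\geq-1\text{ for all }s\in S\big\}.
\]
Let $\theta\colon N\to\tN$ be dual to the surjection $\theta^*(a,u)=(\sum_ia_i\rho_i,u)$.

We translate this into algebra. Set $\phi_s(m)=-\min\langle m,P_s\rangle$ and $\phi=(\phi_s)\colon M_\QQ\to\QQ^S$. Each $\phi_s$ is convex, is linear on $\sigma\times(M_U)_\QQ$ for every $\sigma\in\Sigma_Z$, and satisfies $\phi_s(\rho_i)=d_{s,i}$. Define
\[
A=\bigoplus_{h\geq\phi(m)}\CC\,\xi^my^h\ \subset\ \CC[M\oplus\ZZ^S],\qquad
R=\CC[x_1,\ldots,x_z]\otimes\CC[y_s:s\in S]\otimes\CC[M_U].
\]
Writing $w^u$ for the monomials of $\CC[M_U]$, there is a homomorphism
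\[
\pi\colon R\to A,\qquad x_i\mapsto\xi^{\rho_i}y^{\phi(\rho_i)},\quad y_s\mapsto y_s,\quad w^u\mapsto\xi^uy^{\phi(u)}.
\]
Grade $A$ by $h\in\ZZ^S$, and grade $R$ so that $\pi$ preserves degrees. Setting each $w^u$ equal to $1$ recovers the homogeneous co-ordinates of~\cite{CKP}, graded by $\ZZ^S/\phi(M_U)$. Let $\one=(1,\ldots,1)$. The monomials in $A_{k\one}$ and $R_{k\one}$ are indexed by the lattice points of $kP^*$ and $kQ_S$, so
\[
X_P=\Proj\bigoplus_{k\geq0}A_{k\one},\qquad Y_S=\Proj\bigoplus_{k\geq0}R_{k\one}.
\]

\begin{lem}\label{lem:finite}
The map $\theta$ induces a finite morphism $\iota_S\colon X_P\to Y_S$. This is a closed embedding if and only if, for all sufficiently divisible $k$, every lattice point of $kP^*$ is the image of a lattice point of $kQ_S$. If $S$ is proper then $Y_S$ is projective and each $R_h$ is finite-dimensional.
\end{lem}
\begin{proof}
If $m=(\sum a_i\rho_i,u)$, where the $a_i$ are non-negative integers supported on one cone of $\Sigma_Z$, then
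\begin{equation}\label{eq:lift}
\xi^my^h=\pi\big(x^aw^uy^{h-\phi(m)}\big)\qquad\text{for all }h\geq\phi(m).
\end{equation}
So every monomial in $A$ has a power in $\pi(R)$. This proves the first statement, and the second follows by Serre vanishing.

If $(a,u)$ lies in the recession cone of $Q_S$ then $\phi(\theta^*(a,u))\leq0$ by convexity. As the origin is interior to $P$, we have $u=0$ and $\sum a_i\rho_i=0$. Suppose that $n$ is an interior point of $\sum_sP_{D_s}$. Then $\sum_ia_i\big(\langle\rho_i,n\rangle+\sum_sd_{s,i}\big)\leq0$ and each bracket is positive, so $a=0$. This proves the last statement.
\end{proof}

\section{Singular Shapes}\label{sec:shapes}

We begin with an example in which $\iota_S$ is not an embedding.

\begin{eg}
Let $Z=\PP(1,1,2)$, with rays $(1,0)$, $(0,1)$, $(-2,-1)$. Take $N_U=0$ and a single strut, given by the toric boundary. Then $P$ has vertices $(-1,-1)$, $(1,-1)$, $(-1,3)$, and $Y_S=\PP^3$. The image of $X_P$ is the quartic $x_1^2x_2x_3=y^4$, which is singular along a line and so is not normal.
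\end{eg}

\begin{dfn}
A \emph{hole} of $Z$ is a point of $\bar M$ that is not a non-negative integer combination of the ray generators of any one cone of $\Sigma_Z$.
\end{dfn}

\begin{thm}\label{thm:shapes}
Let $Z$ be a shape.
\begin{enumerate}
\item The map $\iota_S$ is a closed embedding for all scaffoldings with shape $Z$ if and only if $Z$ has no holes. In that case $\pi$ is surjective.
\item It is a closed embedding for all scaffoldings with shape $Z$ and $N_U=0$ if and only if $Z$ has finitely many holes.
\end{enumerate}
If $Z$ is $\QQ$-factorial then each condition is equivalent to smoothness.
\end{thm}
\begin{proof}
If there are no holes then~\eqref{eq:lift} shows that $\pi$ is onto. Now suppose that $N_U=0$ and that there are finitely many holes. The $\rho_i$ generate $\bar M$ and satisfy a strictly positive relation, so each hole is a non-negative integer combination of them, and lifts to a lattice point of $kQ_S$ once $k$ is large. The other lattice points of $kP^*$ lift by~\eqref{eq:lift}, so Lemma~\ref{lem:finite} applies.

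For the converses, let $D$ be an ample Cartier divisor on $Z$ and set $\phi_D(m)=-\min\langle m,P_D\rangle$. Strict convexity gives the following, for $a\in\ZZ^z_{\geq0}$:
\begin{equation}\label{eq:strict}
\text{if }m=\textstyle\sum a_i\rho_i\text{ and }\sum a_i\phi_D(\rho_i)\leq\phi_D(m),\text{ then $m$ is not a hole.}
\end{equation}
Suppose that $m$ is a hole. Choose $D$ with the origin interior to $P_D$, and take $N_U=\ZZ$ and $S=\{(D,-1),(0,1)\}$. This scaffolds a Fano pyramid $P$. For large $k$ the point $(m,k-\phi_D(m))$ lies in $kP^*$, and by~\eqref{eq:strict} it does not lift. This proves~(i).

Suppose that some cone $\sigma$ contains infinitely many holes, so that $\dim Z\geq2$. They form a basis of the quotient of $\CC[\sigma\cap\bar M]$ by the subring generated by the ray generators of $\sigma$, and this quotient is a finitely generated module over that subring. Hence there are $m\in\sigma$ and a ray generator $\rho$ of $\sigma$ such that $m+j\rho$ is a hole for all $j\geq0$. It suffices to find $D$ such that $P_D$ is Fano and $\phi_D(\rho)=1$. Indeed, for $S=\{(D,0)\}$ and $k$ large, the point $m+(k-\phi_D(m))\rho$ of $kP^*$ then fails to lift.

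Take a lattice polytope $\Pi$ with normal fan $\Sigma_Z$ and with the origin in the relative interior of the facet normal to $\rho$. Choose $n\in\bar N$ with $\langle\rho,n\rangle=1$ and $v\wedge n\neq0$ for every vertex $v$ of $\Pi$. Set $P_D=l\Pi-n$, where $l$ is large and is divisible by every prime that divides some $v\wedge n$. The origin is interior to $P_D$, and $\phi_D(\rho)=1$. A prime dividing $lv-n$ would divide $v\wedge n$, hence $l$, hence $n$, which is impossible. So $P_D$ is Fano, which proves~(ii). Finally, a singular simplicial cone contains infinitely many holes.
\end{proof}

Singular shapes without holes exist; the cone over a smooth quadric surface is one. For any shape without holes $\phi$ is integer-valued on $M$, so the struts are lattice polytopes.

\section{Equations and Complete Intersections}\label{sec:equations}

We next describe the ideal $I=\ker\pi$. The ring $A$ is the semigroup ring of the dual of a Cayley cone, so part~(i) below is in the spirit of Batyrev--Borisov~\cite{BB}, and part~(ii) is a homogenised form of Batyrev's quantum Stanley--Reisner relations~\cite{B93}. Recall that a \emph{primitive collection} is a minimal set of rays that do not lie in a common cone.

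\begin{pro}\label{pro:equations}
Let $S$ be a proper scaffolding whose shape $Z$ has no holes.
\begin{enumerate}
\item The ideal $I$ is Gorenstein of height $c$.
\item If $Z$ is smooth then $I$ is generated by the binomials
\[
\prod_{j\in J}x_j-x^b\,y^{\sum_{j\in J}\phi(\rho_j)-\sum_ib_i\phi(\rho_i)},
\]
where $J$ is a primitive collection, $\sum_{j\in J}\rho_j=\sum_ib_i\rho_i$, and $b\geq0$ is supported on a cone.
\item The ideal $I$ is a complete intersection if and only if all the $P_{D_s}$ are polytopes of nef divisors on a single toric tower of projective bundles.
\end{enumerate}
\end{pro}
\begin{proof}
We have $\dim R-\dim A=c$. The interior lattice points of the cone $\{h\geq\phi(m)\}$ are those with $h\geq\phi(m)+\one$. So $A$ is Cohen--Macaulay, with canonical module generated by $\prod y_s$~\cite[Theorem~6.3.5]{BH}. This proves~(i).

For~(ii), choose an ample divisor $D$ with positive coefficients. Replacing the first term of one of the binomials by the second strictly lowers the weight $\sum a_i\phi_D(\rho_i)$ of a monomial $x^ay^hw^u$. Modulo the binomials, therefore, every monomial equals one with $a$ supported on a cone. Such monomials have distinct images under $\pi$.

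For~(iii) we split off the factor $\CC[M_U]$ from $R$ and $A$. This leaves positively graded rings $\bar R$ and $\bar A$, because $\Pi=\sum_sP_{D_s}$ is full-dimensional. Thus $I$ is a complete intersection if and only if $\bar A$ is a complete intersection at its vertex, and this depends only on the struts. If the struts are nef on a tower then $\bar A$ is a complete intersection by~(ii), since a tower of Picard rank $c'$ has exactly $c'$ primitive collections.

For the converse, note that $\bar A$ is free over $\CC[y_s:s\in S]$, with basis $\vartheta_m=\xi^my^{\phi(m)}$, $m\in\bar M$. Modulo the $y_s$, the product $\vartheta_m\vartheta_{m'}$ is $\vartheta_{m+m'}$ if $m$ and $m'$ lie in a common cone of the normal fan of $\Pi$, and is zero otherwise. The single polytope $\Pi$ gives the same quotient ring. So if $\bar A$ is a complete intersection then so is the affine toric variety of the cone over $\Pi\times\{1\}$. By Nakajima's theorem~\cite{Nak},~\cite[\S4]{DHZ} this means that, in suitable affine lattice co-ordinates,
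\[
\Pi=\{n\mid0\leq n_j\leq\ell_j(n_1,\ldots,n_{j-1})\text{ for }1\leq j\leq\dim Z\},
\]
where each $\ell_j$ is an integral affine function that is non-negative wherever the earlier inequalities hold. The normals to these inequalities are the rays of a tower $Z'$ of $\PP^1$-bundles. Imposing one equality for each $j$ always gives a point of $\Pi$, so $\Pi$ is the polytope of a nef divisor on $Z'$. Hence so is each of its lattice Minkowski summands.
\end{proof}

In particular, if $c=3$ then $I$ is generated by Pfaffians~\cite{BE}. For smooth $Z$ there are at most five of them, since $Z$ has three or five primitive collections~\cite{B91}.

\section{Laurent Inversion in Families}\label{sec:families}

Write $X=X_P$. By a \emph{deformation} of $X$ we mean a flat projective morphism $\cX\to T$ to a smooth affine curve, with fibre $X$ over a point $0$, such that $K_\cX$ is $\QQ$-Cartier. The last condition is automatic if $P$ is reflexive. We replace $T$ by an affine \'etale neighbourhood of $0$ whenever convenient. Thus we may assume that $\cX$ is normal, that $X=\dv(t)$ for a function $t$ on $T$, that $-K_\cX$ is ample, and that $(\cX,X)$ is plt~\cite[Theorem~5.50]{KM}.

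The variety $\cX$ is smooth at the smooth points of $X$, so Weil divisors not containing $X$ can be restricted to $X$. If $\cL$ is a $\QQ$-Cartier Weil divisor then $\cO(\cL)$ is Cohen--Macaulay~\cite[Corollary~5.25]{KM}, and we get an exact sequence
\begin{equation}\label{eq:restriction}
0\longrightarrow\cO_\cX(\cL)\xrightarrow{\ t\ }\cO_\cX(\cL)\longrightarrow\cO_X(\cL|_X)\longrightarrow0.
\end{equation}
Hence all sections of $\cL|_X$ lift if $H^1(X,\cL|_X)=0$. In particular, since $H^1(X,\cO_X)=0$, if $\cL|_X\sim0$ then $\cL\sim0$ near $X$.

\begin{dfn}
A \emph{marking} of $\cX$ is a finite family $(\cB_s)$ of effective Weil divisors, each meeting but not containing $X$, such that $\cB=\sum_s\cB_s$ is $\QQ$-Cartier and $\cB|_X=\partial X$. We write $V(\cB_s)$ for the set of vertices $v$ of $P$ such that $B_v\subset\cB_s$.
\end{dfn}

For any marking we have $K_\cX+\cB\sim0$. Markings exist, because $H^1(X,-K_X)=0$. The individual divisors $\cB_s$ need not be $\QQ$-Cartier. The following result is proved in the Appendix.

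\begin{thm}\label{thm:struts}
Let $(\cB_s)$ be a marking of a deformation $\cX$ of $X_P$. There are unique lattice polytopes $P(\cB_s)\subset N_\QQ$ such that, for every integer vector $h=(h_s)$, the restriction map
\[
H^0\Big(\cX,\cO\big(\textstyle\sum_sh_s\cB_s\big)\Big)\longrightarrow\CC(X)
\]
has image spanned by those $\xi^m$ such that $\langle m,n\rangle\geq-h_s$ for all $s$ and all $n\in P(\cB_s)$. Moreover:
\begin{enumerate}
\item $V(\cB_s)\subset P(\cB_s)\subset P$, and the vertices of $P(\cB_s)$ are primitive;
\item if $\cB_s$ is $\QQ$-Cartier then each vertex of $P(\cB_s)$ lies in $V(\cB_s)$ or in the interior of $P$.
\end{enumerate}
\end{thm}

By~(i), the convex hull of the polytopes $P(\cB_s)$ is $P$. We say that $\cX$ \emph{embeds in $Y_S$} if $\iota_S$ extends to a closed embedding $\cX\hookrightarrow Y_S\times T$ over $T$. We say that it does so \emph{by deforming the equations} if its image is defined near $0$ by a homogeneous ideal $\cI\subset R\otimes\cO_{T,0}$ which reduces to $I$ and has flat quotient. We can now state our main result.

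\begin{thm}\label{thm:main}
Let $S$ be a scaffolding of $P$ whose shape has no holes, and let $\cX$ be a deformation of $X_P$.
\begin{enumerate}
\item If $\cX$ has a marking $(\cB_s)_{s\in S}$ with $P(\cB_s)\subset P_s$ for all $s$, then $\cX$ embeds in $Y_S$.
\item If $S$ is separated and $\cX$ embeds in $Y_S$, then such a marking exists.
\item Suppose in~\textup{(i)} that $S$ is proper and that each $P_s$ is either $P(\cB_s)$ or $\conv(P(\cB_s)\cup\{0\})$. Then $\cX$ embeds by deforming the equations.
\end{enumerate}
\end{thm}

For~(ii) we need to control $Y_S$ along the toric divisors of $X$.

\begin{lem}\label{lem:codim1}
Let $S$ be a separated scaffolding whose shape has no holes, and let $v\in V_s$. Then $\theta(v)$ lies in a smooth cone $\tau_v$ of the fan of $Y_S$ whose primitive generators are $r_s$ and some of the $e_i$. The coefficient of $r_s$ in $\theta(v)$ is $1$.
\end{lem}
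\begin{proof}
For any $n\in P_s$ we have
\begin{equation}\label{eq:theta}
\theta(n)=r_s+\sum_i\big(d_{s,i}+\langle\rho_i,n\rangle\big)e_i,
\end{equation}
and the coefficients are non-negative. Take $n=v$ and let $J$ be the set of $i$ with positive coefficient. The $\rho_i$ with $i\notin J$ are the rays in the normal cone of $P_{D_s}$ at the vertex $v-\chi_s$.

Choose $p$ in the relative interior of the facet of $P^*$ dual to $v$, and write $p=\theta^*(a,u)$ with $a\geq0$ supported on a cone of $\Sigma_Z$. Then $a_i=0$ for $i\in J$. Also $\langle(a,u),r_{s'}\rangle=-\phi_{s'}(p)$, which is $-1$ for $s'=s$ and is larger otherwise, because $v\notin P_{s'}$. Increase each $a_i$ with $i\notin J$ slightly and rescale. This gives a point of $Q_S$ at which the only tight inequalities are those for $r_s$ and for the $e_i$ with $i\in J$. These vectors therefore span a cone $\tau_v$ of the fan.

The $\rho_i$ with $i\notin J$ include the rays of a maximal cone, so they generate $\bar M$. Thus $N\to\tN/\langle e_i:i\in J\rangle$ is split injective. It sends the primitive vector $v$ to the class of $r_s$, so the generators of $\tau_v$ are part of a basis of $\tN$.
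\end{proof}

For separated $S$ we write $F_s\subset Y_S$ for the toric divisor of the ray $r_s$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a marking indexed by $S$, set $\cA=\bigoplus_hH^0(\cX,\cO(\sum h_s\cB_s))\,y^h$. Let $A'$ be the ring defined like $A$, but using the polytopes $P(\cB_s)$. Theorem~\ref{thm:struts} says that $\cA/t\cA=A'$. Comparing support functions, we see that $A\subset A'$ if and only if $P(\cB_s)\subset P_s$ for all $s$.

(i) Since $A\subset A'$, we can lift each $\pi(x_i)$ to a homogeneous element of $\cA$. We do the same for $\pi(w^{u})$ and $\pi(w^{-u})$, with $u$ running over a basis of $M_U$. The product of these two lifts is a function on $T$ with value $1$ at $0$, so after shrinking $T$ we can make them inverse to each other. Sending $y_s$ to $y_s$, we obtain a graded homomorphism $\widetilde\pi\colon R\otimes\cO(T)\to\cA$ that lifts $\pi$.

Since $\cB$ is ample we have $\cX=\Proj\bigoplus_j\cA_{jk\one}$, and this algebra is generated by $\cA_{k\one}$ for a suitable $k$. Both families of polytopes have convex hull $P$, so $A_{k\one}=A'_{k\one}$. By Theorem~\ref{thm:shapes} and Nakayama's lemma, $\widetilde\pi$ is surjective in degree $k\one$ after shrinking $T$. It therefore defines the required embedding.

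(ii) Let $Y^\circ\subset Y_S$ be the smooth open subset given by the cones $\tau_v$. Its complement meets $X$ in codimension at least two, and hence, after shrinking $T$, its preimage in $\cX$ has codimension at least two. So $F_s$ pulls back to an effective Weil divisor $\cB_s$ on $\cX$, and $\cB_s|_X=\sum_{v\in V_s}B_v$ by Lemma~\ref{lem:codim1}. The divisor $\sum F_s$ is the one defined by $Q_S$, so it is $\QQ$-Cartier. Thus $(\cB_s)$ is a marking.

The character $(e_i^*,0)$ has divisor at least $-\sum_s\phi_s(\rho_i)F_s$ on $Y^\circ$, and restricts to $\xi^{\rho_i}$ on $X$. The character $(0,u)$ has divisor $-\sum_s\phi_s(u)F_s$, and restricts to $\xi^u$. Pulling these back to $\cX$ shows that $\pi(x_i)$ and $\pi(w^u)$ lie in $A'$. Hence $A=\pi(R)\subset A'$.

(iii) Let $H$ be the monoid of those $h\in\ZZ^S$ such that $h_s\geq0$ whenever $0\in P_s$. The hypothesis gives $A=\bigoplus_{h\in H}A'_h$. So $\bigoplus_{h\in H}\cA_h\otimes_{\cO(T)}\cO_{T,0}$ is a flat deformation of $A$. By Nakayama's lemma in each degree $\widetilde\pi$ surjects onto it, and we take $\cI$ to be the kernel.
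\end{proof}

In~(iii) each $R_h$ is finite-dimensional, so any homogeneous generators of $I$ lift to generators of $\cI$. Combining the two theorems with Remark~\ref{rem:any} shows that every marked deformation arises from Laurent inversion.

\begin{cor}
For any marking $(\cB_s)$ of any deformation $\cX$ of $X_P$, there is a proper scaffolding $S$ with smooth shape and with struts $P(\cB_s)$. The family $\cX$ is cut out of $Y_S\times T$ by perturbations of the binomials in Proposition~\ref{pro:equations}. On the generic fibre $X_\eta$, for all $h$,
\[
h^0\big(X_\eta,\cO(\textstyle\sum_sh_s\cB_s)\big)=\#\big\{m\in M\ \big|\ \langle m,P(\cB_s)\rangle\geq-h_s\text{ for all }s\big\}.
\]
\end{cor}

\section{Examples}

The two examples in this section show that the extra vertices permitted by Theorem~\ref{thm:struts} do occur. In both, the shape is $\PP^1$ and $\bar N=\ZZ\times0\subset\ZZ^2$.

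\begin{eg}[The quadric cone]
Let $P$ have vertices $v_1=(-1,-1)$, $v_2=(1,-1)$, $v_3=(0,1)$. Let $\cX$ be the family $p_1p_2=p_0(p_0+tq)$ in $\PP^3$, marked by
\[
\cB_1=\{p_0=p_1=0\},\qquad\cB_2=\{p_0=p_2=0\},\qquad\cB_3=\{q=0\}.
\]
The first two divisors are not $\QQ$-Cartier. The characters $(1,0)$, $(-1,0)$ and $(0,\pm1)$ lift to $p_2/p_0$, $p_1/p_0$ and $(q/p_0)^{\pm1}$, in degrees $(1,0,0)$, $(0,1,0)$ and $\pm(1,1,-1)$. Neither of $\pm(\cB_1-\cB_2)$ has a section on a smooth fibre. It follows that
\[
P(\cB_1)=[v_1,(0,-1)],\qquad P(\cB_2)=[(0,-1),v_2],\qquad P(\cB_3)=\{v_3\}.
\]
The new vertex lies on the boundary of $P$. The equation of $\cX$ in $Y_S\times T$ is $x_1x_2=y_1y_2+ty_3$.
\end{eg}

\begin{eg}[A degeneration of $\FF_1$]\label{eg:F1}
Let $P$ have vertices
\[
v_1=(-1,-2),\qquad v_2=(1,-2),\qquad v_3=(0,1),\qquad v_4=(-1,-1).
\]
Then $X_P$ is the blow-up of $\PP(1,1,4)$ at a smooth point. Let $\cX$ be the blow-up of the family $p_1p_2=p_0^2+tq$ in $\PP(1,1,1,2)$ along the section $p_0=p_1=q=0$. Let $\cB_1$ and $\cB_2$ be the strict transforms of $\{p_0=0\}$ and $\{q=0\}$, and let $\cB_3$ be the exceptional divisor. On the general fibre $\FF_1$ these have classes $H-E$, $2H-E$ and $E$.

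Consider the scaffolding with struts $[v_1,v_2]$, $\{v_3\}$, $\{v_4\}$. The co-ordinate $x_2$ given by the ray $(-1,0)$ has degree $(1,0,-1)$. It cannot lift, because $H-2E$ is not effective. The only singularity of $\cX$ is $\frac12(1,1,1)$, so $\cX$ is $\QQ$-factorial, and any other marking with the same restriction to $X_P$ consists of linearly equivalent divisors. By Theorem~\ref{thm:main}, this smoothing does not embed in $Y_S$.

Now enlarge the third strut to $[v_4,(0,-1)]$. The functions $p_2/p_0$, $p_1/p_0$ and $(q/p_0^2)^{\pm1}$ provide lifts in the required degrees $(1,0,1)$, $(1,0,0)$ and $\pm(2,-1,1)$. So this segment, which ends at an interior point of $P$, is $P(\cB_3)$. The family $\cX$ is the hypersurface $x_1x_2=y_1^2y_3+ty_2$.
\end{eg}

\section{Cracked Polytopes and Embedded Smoothings}\label{sec:cracked}

We now give conditions on the scaffolding under which the criterion of Theorem~\ref{thm:main} holds automatically. Throughout this section $S$ is separated and its shape has no holes. Set $B_s=\sum_{v\in V_s}B_v$.

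\begin{thm}\label{thm:all}\leavevmode
\begin{enumerate}
\item Suppose that each strut contains every primitive lattice point in the interior of $P$; this is no condition if $X_P$ has canonical singularities. Then a deformation $\cX$ embeds in $Y_S$ whenever the classes of the $B_s$ extend to classes of $\QQ$-Cartier Weil divisors on $\cX$.
\item Suppose that each $B_s$ is Cartier. Then $\iota_S$ extends, \'etale-locally on the base, to every flat projective family with fibre $X_P$ over a reduced base of finite type.
\end{enumerate}
\end{thm}
\begin{proof}
(i) The divisor $B_s$ is the round-down of $(1-\epsilon)\partial X+\epsilon B_s$, which is ample for small $\epsilon>0$. So $H^1(X,B_s)=0$~\cite[Theorem~9.3.5]{CLS}, and the section defining $B_s$ lifts. This gives a marking by $\QQ$-Cartier divisors with $V(\cB_s)=V_s$. Theorem~\ref{thm:struts} shows that $P(\cB_s)\subset P_s$.

(ii) Here $P$ is reflexive. Since $H^2(X,\cO_X)=H^1(X,B_s)=0$, each $B_s$ extends to a relative effective Cartier divisor $\cB_s$ after \'etale base change. Pull the family back to any smooth curve mapping to the base through $0$. Theorem~\ref{thm:struts} gives $P(\cB_s)=\conv V_s$, so every section of $\sum h_sB_s$ lifts along the curve. Take curves through general points of the components of the base. Semicontinuity then shows that, for each $h$, the dimension of the space of sections on the fibres is constant near $0$. As the base is reduced, all sections lift by Grauert's theorem. We conclude as in the proof of Theorem~\ref{thm:main}(i).
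\end{proof}

\begin{rem}
Example~\ref{eg:F1} shows that the hypothesis on interior points cannot be omitted from~(i). The constancy of $h^0$ in~(ii) is a form of the invariance of plurigenera; compare~\cite{Siu,dFH}.
\end{rem}

The next result applies in particular to proper full scaffoldings of cracked polytopes, since for these $Y_S$ is smooth along $X_P$~\cite[Theorem~1.1]{P1}.

\begin{thm}\label{thm:cracked}
Suppose that $S$ is proper and that $Y_S$ is smooth along $X_P$. Then every deformation of $X_P$ embeds in $Y_S$ by deforming the equations. In particular, $X_P$ is smoothable if and only if it is smoothable inside $Y_S$.

If $Z$ is a tower of projective bundles (respectively, if $c=3$) then $X_P$ is smoothable if and only if the general complete intersection (respectively, Pfaffian) of the same degrees in $Y_S$ is smooth. Every smoothing has this form, and any two smoothings are deformation equivalent.
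\end{thm}
\begin{proof}
Each $B_s=F_s|_X$ is Cartier, so $P$ is reflexive. As above, every deformation has a marking with $P(\cB_s)=\conv V_s$. To apply Theorem~\ref{thm:main}(iii), we show that each non-zero lattice point $n\in P_s$ lies in $\conv V_s$.

Such a point lies on a facet $G$ of $P$, so the minimum of $\theta(n)$ on $Q_S$ is $-1$. Where this minimum is attained, all the inequalities that contribute to~\eqref{eq:theta} are tight. So the vectors occurring in~\eqref{eq:theta} lie in the smallest cone of the fan of $Y_S$ that contains $\theta(n)$. The piecewise linear function of $F_s$ is $1$ on $r_s$ and $0$ on the other rays, so it takes the value $1$ at $\theta(n)$. Its pull-back to $N_\QQ$ is linear on the cone over $G$, equals $1$ on $V_s$, and vanishes on the other vertices of $P$. Hence $n\in\conv V_s$. This proves the first paragraph of the statement.

If $Z$ is a tower then $I$, and hence $\cI$, is generated by a homogeneous regular sequence. The regular sequences of these degrees form an open subset $W$ of a vector space, and the subschemes of $Y_S$ that they define form a flat projective family over $W$. This family contains $X_P$ and the nearby fibres of all its deformations. Since $W$ is irreducible and smoothness is an open condition, the remaining claims follow.

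If $c=3$ then $\cI$ is Gorenstein of height three, by Proposition~\ref{pro:equations}. So it is the Pfaffian ideal of a homogeneous alternating matrix~\cite{BE}, whose size and degrees are determined by the minimal resolution of $I$. We argue as before, taking $W$ to be the space of such matrices with Pfaffian ideal of height three.
\end{proof}

\begin{rem}
Uniqueness of the smoothing fails already for $c=4$. Let $Z$ be the toric del~Pezzo surface of degree six, and take $S=\{(\partial Z,-1),(0,1)\}$. Then $X_P\subset Y_S=\PP^7$ is the cone over a sextic del~Pezzo surface. It smooths both to $\PP^1\times\PP^1\times\PP^1$ and to a divisor of type $(1,1)$ in $\PP^2\times\PP^2$.
\end{rem}

\appendix
\section{The Proof of Theorem~\ref{thm:struts}}

Fix a deformation $\cX\to T$ and a marking $(\cB_s)$. The image of the restriction map in Theorem~\ref{thm:struts} is unchanged by passing to an affine \'etale neighbourhood of $0$. We may therefore make the assumptions at the start of~\S\ref{sec:families}, and fix a rational top-degree form $\Omega$ on $\cX$ with divisor $-X-\cB$.

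\begin{dfn}
A \emph{model} is a normal $\QQ$-factorial variety $\cX'$, projective over $T$, with a birational map $\cX\dashrightarrow\cX'$ over $T$ such that every prime divisor on $\cX'$ is the strict transform of a divisor on $\cX$. We use a prime to denote the push-forward of a divisor to $\cX'$.
\end{dfn}

The fibre of a model over $0$ is the strict transform $X'$ of $X$, with multiplicity one.

\begin{lem}\label{lem:fano}
For any model $\cX'$ the fibre $X'$ is normal, and there is an effective $\QQ$-divisor $\Gamma$ such that $(\cX',\Gamma)$ is klt and $-(K_{\cX'}+\Gamma)$ is ample.
\end{lem}
\begin{proof}
Choose $k\geq2$ such that $-kK_\cX$ is very ample. Let $H$ be a general member of this linear system and set $\Lambda=H/k$. Then $(\cX,X+\Lambda)$ is plt~\cite[Lemma~5.17]{KM}. There is a rational $k$-canonical form $\sigma$ with divisor $-k(X+\Lambda)$, and its divisor on $\cX'$ is $-k(X'+\Lambda')$. For both pairs the discrepancy of a divisorial valuation $E$ is $\ord_E(\sigma)/k$. So $(\cX',X'+\Lambda')$ is plt, and $X'$ is normal~\cite[Proposition~5.51]{KM}.

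The pair $(\cX',\Lambda')$ is klt, and $\Lambda'\sim_\QQ-K_{\cX'}$ is big over $T$. Write $\Lambda'\sim_\QQ C+E$ with $C$ ample and $E$ effective, and take $\Gamma=(1-\delta)\Lambda'+\delta E$ for small $\delta>0$.
\end{proof}

In particular $\cX'$ is smooth at the codimension-one points of $X'$. So we can restrict divisors and take residues along $X'$, and the sequence~\eqref{eq:restriction} holds on $\cX'$. The next result is the key step.

\begin{pro}\label{pro:toric}
For any model $\cX'$, the birational map $X\dashrightarrow X'$ makes $X'$ a toric variety with torus $T_N$. Its primitive ray generators lie in $P$, and $\cB'|_{X'}=\partial X'$.
\end{pro}
\begin{proof}
Let $\Omega_0$ be the residue of $\Omega$ along the central fibre. Its divisor on $X$ is $-\partial X$, so it is an invariant volume form on $T_N$. Its divisor on $X'$ is $-\cB'|_{X'}$.

Let $G$ be a prime divisor on $X'$ that is exceptional over $X$. Take $H$ and $\sigma$ as in the proof of Lemma~\ref{lem:fano}, with $H$ not containing the centre of $G$ on $X$. The residue $\sigma_0$ of $\sigma$ has divisor $-H|_X$ on $X$ and divisor $-H'|_{X'}$ on $X'$. So the discrepancy of $G$ over $X$ satisfies
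\begin{equation}\label{eq:discrepancy}
a(G,X)=\ord_G(\sigma_0)/k\leq0.
\end{equation}
The centre of $G$ therefore lies in the singular locus of $X$, and hence in $\partial X$. Consequently
\[
\ord_G(\Omega_0)=a(G,X)-\ord_G(\partial X)<0.
\]
A divisor along which the invariant form has a pole is toric. Indeed, on a smooth toric variety its centre must be an orbit closure, and it is reached by repeatedly blowing up its centre~\cite[Lemmas~2.29 and~2.45]{KM}. Thus $G$ corresponds to a primitive vector $v\in N$. The number $a(G,X)+1$ is the value at $v$ of the piecewise linear function that equals $1$ on $\partial P$, so~\eqref{eq:discrepancy} gives $v\in P$.

There are finitely many such $G$. Choose a toric resolution $\widetilde X\to X$ on which they all appear, so that every prime divisor of $X'$ is a divisor on $\widetilde X$. Let $C$ be a very ample divisor on $X'$, and let $\widetilde C$ be obtained by pulling $C$ back to a common resolution and pushing forward to $\widetilde X$. Then $H^0(X',C)=H^0(\widetilde X,\widetilde C)$ inside $\CC(X)$. As $\widetilde C$ is linearly equivalent to an invariant divisor, this space is spanned by characters after multiplication by a fixed rational function. So the normal variety $X'$ is the closure of the birational image of $T_N$ under a monomial map, and is toric.

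It follows that $\partial X'=-\dv(\Omega_0)=\cB'|_{X'}$. Each component of $\partial X'$ is either a component of $\partial X$ or is exceptional over $X$. In both cases its ray generator lies in $P$.
\end{proof}

The effective divisors $\cB'_s|_{X'}$ sum to the reduced divisor $\partial X'$. They therefore partition the primitive ray generators of $X'$ into sets $V_s(\cX')\subset P\cap N$. Define
\[
P(\cB_s)=\conv\bigcup_{\cX'}V_s(\cX'),
\]
where $\cX'$ runs over all models. The union is a finite set, since $P\cap N$ is finite. Let $\cY\to\cX$ be a small $\QQ$-factorialisation~\cite[Corollary~1.4.3]{BCHM}. This is a model, and it is an isomorphism over the smooth locus of $\cX$, so $V(\cB_s)\subset V_s(\cY)$. Thus the polytopes $P(\cB_s)$ satisfy~(i).

\begin{proof}[Proof of Theorem~\ref{thm:struts}]
Fix $h$ and set $\cL=\sum h_s\cB_s$. On any model, $\cL'|_{X'}$ is the invariant divisor with coefficient $h_s$ along the rays in $V_s(\cX')$. A section of $\cL$ is a section of $\cL'$, and so restricts to a section of $\cL'|_{X'}$. This holds for all models. Hence the restriction is a Laurent polynomial whose exponents $m$ satisfy
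\begin{equation}\label{eq:inequalities}
\langle m,n\rangle\geq-h_s\qquad\text{for all $s$ and all }n\in P(\cB_s).
\end{equation}

Conversely, suppose that $m$ satisfies~\eqref{eq:inequalities}, so that $\xi^m$ is a section of $\cL'|_{X'}$ on every model. Apply Lemma~\ref{lem:fano} to $\cY$, and write $\cL_\cY$ for the strict transform of $\cL$. For small rational $\epsilon>0$ the class $\epsilon\cL_\cY-(K_\cY+\Gamma)$ is ample. Adding a general effective $\QQ$-divisor in this class to $\Gamma$ gives a big boundary $\Theta$ such that $(\cY,\Theta)$ is klt and $K_\cY+\Theta\sim_\QQ\epsilon\cL_\cY$. The minimal model program with scaling terminates for a $\QQ$-factorial klt pair with big boundary~\cite[Corollary~1.4.2]{BCHM}. Running it over $T$ gives a model $\cX'$ with
\[
H^0(\cX',\cO(\cL'))=H^0(\cX,\cO(\cL)),
\]
and either $\cL'$ is nef, or $\cX'$ is a Mori fibre space on whose fibres $-\cL'$ is ample. In the second case $X'$ is covered by curves on which $\cL'$ is negative. This is impossible, since $\cL'|_{X'}$ has the non-zero section $\xi^m$. So $\cL'$ is nef.

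Now let $\Gamma'$ be given by Lemma~\ref{lem:fano} for $\cX'$. Then $\cL'-(K_{\cX'}+\Gamma')$ is ample. Kawamata--Viehweg vanishing for $\QQ$-Cartier Weil divisors on klt pairs~\cite[Theorem~1-2-5]{KMM} gives $H^1(\cX',\cO(\cL'))=0$. By~\eqref{eq:restriction}, $\xi^m$ lifts to a section of $\cL'$, that is, to a section of $\cL$. The image of the restriction map is therefore as stated. The polytopes are unique, since $-\min\langle m,P(\cB_s)\rangle$ is the least value of $h_s$ among those $h$ for which $\xi^m$ lifts.

It remains to prove~(ii). If $\cB_s$ is $\QQ$-Cartier then $\cB-\epsilon\cB_s$ is ample for small rational $\epsilon>0$, and every section on $X$ of a sufficiently divisible multiple of it lifts. Let $G$ be a facet of $P$, and let $m\in M_\QQ$ be the corresponding vertex of the polytope of $(\cB-\epsilon\cB_s)|_X$. Then $m$ takes the value $-1+\epsilon$ on $V(\cB_s)\cap G$ and the value $-1$ on the other vertices of $G$. Since a multiple of $m$ lifts, we have $\langle m,n\rangle\geq-1+\epsilon$ for all $n\in P(\cB_s)$. Hence $P(\cB_s)\cap G\subset\conv V(\cB_s)$. So any vertex of $P(\cB_s)$ on the boundary of $P$ belongs to $V(\cB_s)$.
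\end{proof}

\end{document}
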